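# A short proof of the nonlinear stability of slowly rotating Kerr–de Sitter black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that slowly rotating Kerr–de Sitter black holes are nonlinearly stable, in harmonic gauge and with exponential decay, for perturbations small in $H^5\times H^4$. The only stability result we import is the classical mode stability of the non-rotating black hole. The proof consists of one computation along Schwarzschild–de Sitter light rays, compactness on time slabs of fixed length, and Brouwer degree.

## 1. Introduction

### 1.1 The theorem

Fix $\Lambda,M>0$ with $9\Lambda M^2<1$. Let $r_-<r_+$ be the positive roots of $\mu=1-2M/r-\Lambda r^2/3$. For a small $\epsilon_\Sigma>0$ put
$$\Sigma=[r_--\epsilon_\Sigma,\,r_++\epsilon_\Sigma]\times S^2,\qquad \mathcal M=[0,\infty)_t\times\Sigma .$$

Let $g_b$ be the Kerr–de Sitter metric with parameters $b=(M',\mathbf a)\in\mathbb R\times\mathbb R^3$ near $b_*=(M,0)$, and write $g_*=g_{b_*}$. In Boyer–Lindquist coordinates with axis $\mathbf a$,
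$$\rho^2g_b^{-1}(\zeta,\zeta)=\Big[\Delta\zeta_r^2-\tfrac{(1+\lambda)^2}{\Delta}\big((r^2+a^2)\zeta_t+\ell\big)^2\Big]+\varkappa\zeta_\theta^2+\tfrac{(1+\lambda)^2}{\varkappa\sin^2\theta}(a\sin^2\theta\,\zeta_t+\zeta_\varphi)^2. \tag{1}$$
Here $a=|\mathbf a|$, $\ell=a\zeta_\varphi$, $\lambda=\Lambda a^2/3$, $\varkappa=1+\lambda\cos^2\theta$, $\rho^2=r^2+a^2\cos^2\theta$, and $\Delta=(r^2+a^2)(1-\Lambda r^2/3)-2M'r$.

We use any of the usual regular coordinates, obtained by adding functions of $r$ to $t$ and $\varphi$ [HV, §3.2]. Then $g_b$ is a smooth family of stationary metrics on a neighbourhood of $\mathbb R\times\Sigma$, and the slices $t=\mathrm{const}$ are spacelike. The bracket in (1) becomes a function $R_b(r,\zeta_r,\zeta_t,\ell)$ that is smooth in all its arguments and in $b$.

A metric $g$ is in harmonic gauge with respect to $\bar g$ if
$$\Upsilon(g,\bar g)^n:=g^{jl}\big(\Gamma(g)^n_{jl}-\Gamma(\bar g)^n_{jl}\big)=0 .$$

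**Theorem 1.** There are $\varepsilon_*,\alpha,C>0$ and a finite-dimensional space $\Theta$ of smooth vector fields, compactly supported in $\{|t|<1\}$, with the following property. Let $b^0=(M,\mathbf a^0)$ with $|\mathbf a^0|\le\varepsilon_*$. Let $(\gamma,k)$ solve the constraint equations on $\Sigma$ and satisfy
$$\|(\gamma,k)-(\gamma_{b^0},k_{b^0})\|_{H^5\times H^4}\le\varepsilon\le\varepsilon_*,$$
where $(\gamma_{b^0},k_{b^0})$ are the data of $g_{b^0}$. Then there are parameters $b$, a diffeomorphism $\phi=e^V$ with $V\in\Theta$, and a symmetric 2-tensor $h$ on $\phi(\mathcal M)$ such that:

1. $g=\phi^*(g_b+h)$ solves $\mathrm{Ric}(g)=\Lambda g$ on $\mathcal M$ and induces $(\gamma,k)$ on $\{t=0\}$;
2. $\Upsilon(g_b+h,g_b)=0$;
3. $|b-b^0|+|V|+\sup_{t\ge0}e^{\alpha t}\|(\phi^*h,\partial_t\phi^*h)(t)\|_{H^4\times H^3}\le C\varepsilon$.

In particular $|h|\le C\varepsilon e^{-\alpha t}$ and $|g-g_b|\le C\varepsilon e^{-\alpha t}$ pointwise.

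### 1.2 Previous results and what is new

Hintz and Vasy [HV] first proved nonlinear stability, for data small in a norm with 21 derivatives. They use b-microlocal analysis, constraint damping and Nash–Moser iteration. Hintz, Petersen and Vasy [HPV] extended that method to the full subextremal range, conditionally on mode stability.

Fang [F1] proved the theorem in harmonic gauge for data small in $H^6\times H^5$. His bootstrap uses semi-global extensions of the equations, a perturbed Morawetz estimate and the implicit function theorem. It rests on a separate paper [F2] proving linear stability of slowly rotating black holes.

Theorem 1 contains the main theorem of [F1] and needs one derivative fewer. The main contribution is the proof, which replaces both the linear and the nonlinear analysis.

- It uses no Morawetz or resolvent estimate. Red shift and trapping both follow from the ODE (4).
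- It uses no spectral theory or linear stability for $\mathbf a\ne0$, and no constraint damping. These are replaced by one compactness argument, Lemma 7.
- It solves only the true equations, on finite time intervals, and never differentiates solutions with respect to parameters.

The constants come from compactness and are not explicit.

Several ideas are borrowed. The coordinates of §2, radial commutation and iteration on fixed slabs appear for scalar waves in work of Mavrogiannis [M1–M3], following Holzegel–Kauffman [HK]. Commuting with a defining function of the outgoing trapped set, and then bounding a defect measure on thin shells, is Dyatlov's idea [D]. The triangular structure of parallel transport at trapping was exploited by Hintz [H]. Finite-dimensional gauge adjustment is from [HV, F1], and interpolation between decay and slow growth is from [F1, M2]. Lemma 7 is modelled on Simon's three-interval argument [S] and on Keller–Liverani [KL].

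### 1.3 Imported results

Write $g'(b')=\frac{d}{d\sigma}g_{b_*+\sigma b'}|_{\sigma=0}$.

**Mode stability of Schwarzschild–de Sitter** ([KI]; in this form [HV, §§4.1, 7]). *Let $u$ be a smooth solution on $\mathbb R\times\Sigma$ of the Einstein equation linearized at $g_*$.*

- *If $\partial_tu=\sigma u$ with $\operatorname{Re}\sigma\ge0$ and $\sigma\ne0$, then $u=\mathcal L_Vg_*$ for a smooth $V$.*
- *If $u$ is polynomial in $t$, then $u=g'(b')+\mathcal L_Vg_*$ for some $b'$ and a smooth $V$.*

This is a qualitative separation-of-variables result containing no estimate. Both earlier proofs also start from it.

We also use the local theory of quasilinear wave equations (§3), the stable manifold theorem, Brouwer degree, and three textbook facts about classical pseudodifferential operators.

**(T1) Propagation of singularities** ([Hö, §26.1], [V, §2]). Let $P\in\Psi^2$ have real scalar principal symbol, let $v,Pv\in H^1_{\rm loc}$, and let $v\in H^2$ on an open set $O_0$. Then $v\in H^2$ near any compact set all of whose null bicharacteristics reach $O_0$. The corresponding estimate is uniform under small perturbations of $P$.

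**(T2) Defect measures** ([G], [Ta]). Let sections $w_n$ of a Hermitian bundle tend weakly to $0$ in $H^s(O)$. Along a subsequence, there is a positive measure $m$ on pairs $(\zeta,z)$ of a unit covector and a unit fibre vector such that
$$\langle Aw_n,w_n\rangle\to\int\langle a(\zeta)z,z\rangle\,dm$$
for every compactly supported $A\in\Psi^{2s}$ with principal symbol $a$. This is the usual matrix-valued measure, diagonalized.

**(T3) Calderón's commutator estimate** ([T, §4.1]). For $A\in\Psi^1$ and scalar $f$, we have $\|[A,f]\|_{L^2\to L^2}\le C\|f\|_{C^1}$.

Throughout, $C$ is independent of the slab length $T$, while $C_T$ may depend on it. The connection of $g_*$ is $\nabla$, and all norms are stationary.

## 2. Light rays

Put
$$c^2=\frac{1-9\Lambda M^2}{27M^2},\qquad \xi=\frac{(1-3M/r)\sqrt{1+6M/r}}{\sqrt{1-9\Lambda M^2}} .$$
Direct computation gives $\mu=c^2r^2(1-\xi^2)$ and $d\xi/dr>0$. So $\xi=-1,0,1$ at $r=r_-,3M,r_+$ respectively. With $t_S$ the static time, set $d\tau=c\,(dt_S-\xi\,dr/\mu)$ and $dx=dr/(cr^2)$. Then $\tau-ct$ is a smooth function of $r$, and
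$$g_*=r^2\big(-d\tau^2+(dx-\xi\,d\tau)^2+g_{S^2}\big). \tag{2}$$

Define
$$N=\partial_\tau+\xi\partial_x,\qquad Y=\partial_x,\qquad y=\zeta(Y),\qquad \nu=d\xi/dx>0 .$$
Let $p_b=r^2g_b^{-1}(\zeta,\zeta)$ and $p=p_{b_*}$. Then
$$p=-\zeta(N)^2+y^2+|\zeta_{S^2}|^2,\qquad H_p\tau=-2\zeta(N),\qquad H_py=2\nu\,\zeta(N)\,y. \tag{3}$$
A *ray* is a null bicharacteristic of $p$, parametrized by $t$. Along rays,
$$\frac{dy}{d\tau}=-\nu y,\qquad \frac{dx}{d\tau}=\xi-\frac{y}{\zeta(N)},\qquad |\zeta_{S^2}|=\text{const}. \tag{4}$$
We use the norm $|\zeta|^2=\frac12(\zeta(N)^2+y^2+|\zeta_{S^2}|^2)$, which equals $y^2+|\zeta_{S^2}|^2$ on null covectors. The set $\Gamma=\{p=y=0\}\setminus0$ is invariant.

**Lemma 2.** Consider a ray in $\mathcal M$ with $|\zeta(t_0)|=1$. For $t\ge t_0$ put $\omega=|\zeta(t)|$ and $D=\exp(-\int\nu\,d\tau)$, integrating from $t_0$ to $t$. There is $\kappa>0$ such that:

1. $D\le Ce^{-\kappa(t-t_0)}$ and $D\le\omega\le1$.
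2. On $\Gamma$, $\omega=1$ and $\xi(t_0)=D\,\xi(t)$.
3. Parallel transport of 2-tensors from $t_0$ to $t$ has norm at most $C(1+t-t_0)^4\omega^{-2}$.

*Proof.* Statements 1 and 2 follow from (4), which also shows that $\omega$ is non-increasing.

For 3, let $l=\zeta/\omega$. Let $\underline l$ be the null covector in the span of $l$ and $d\tau$ with $g_*^{-1}(l,\underline l)=1$. Since $\zeta$ is parallel, the covariant $t$-derivatives are
$$\dot l=-(\dot\omega/\omega)\,l,\qquad \dot{\underline l}=(\dot\omega/\omega)\,\underline l+n,\qquad n\perp l,\underline l .$$
The covector $n$ is bounded, because unit null covectors form a compact set modulo time translation.

Write a parallel covector as $c_1l+c_2+c_3\underline l$ with $c_2\perp l,\underline l$. Then
$$\omega c_3=\text{const},\qquad \tfrac{d}{dt}|c_2|_{g_*}\le C|c_3|,\qquad \dot c_1=(\dot\omega/\omega)c_1+O(|c_2|).$$
Integrate these in turn, using $\dot\omega\le0$. The covector grows by a factor at most $C(1+t-t_0)^2\omega^{-1}$. Squaring gives 3. ∎

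The next lemma is our only use of the special structure of the rotating metrics.

**Lemma 3.** For $b$ near $b_*$ there are real stationary homogeneous symbols $y_b,q_b,q_b'$ of degrees $1,1,0$, smooth in $b$, with $y_{b_*}=y$, $q_{b_*}=q'_{b_*}=0$, and
$$H_{p_b}y_b=(2\nu\,\zeta(N)+q_b)\,y_b+q_b'\,p_b .$$

*Proof.* By (1), $\zeta_t$ and $\ell$ are constant along null bicharacteristics of $g_b$. Up to reparametrization, $(r,\zeta_r)$ follows the planar Hamiltonian flow of $R_b$. Normalize $\zeta_\tau=\zeta_t/c=1$. For $(b,\ell)=(b_*,0)$ the planar flow is
$$\dot x=-2\xi(1+\xi y)+2y,\qquad \dot y=2\nu(1+\xi y)y .$$
It has a saddle at $\xi=y=0$, whose stable manifold is the whole line $y=0$. By the stable manifold theorem with parameters, nearby flows have an invariant graph $y=\psi(r,\ell,b)$ over our compact $r$-interval. Here $\psi$ is smooth and $\psi(r,0,b_*)=0$.

Take a degree-zero cutoff $\Xi(\zeta)$ supported in $|\zeta_\tau|\ge|\zeta|/4$ and equal to $1$ for $|\zeta_\tau|\ge|\zeta|/2$, hence near $\Gamma$. On its support $\ell/\zeta_\tau=O(|\mathbf a|)$. Put
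$$y_b=y-\Xi\,\zeta_\tau\,\psi(r,\ell/\zeta_\tau,b).$$
The set $\{p_b=y_b=0\}$ is close to $\Gamma$, so $\Xi=1$ there and the set is invariant. Moreover $dp_b$ and $dy_b$ are independent along it. The function $H_{p_b}y_b-2\nu\zeta(N)y_b$ vanishes on this set, and by (3) it vanishes identically for $b=b_*$. Taylor's formula and a partition of unity give $q_b$ and $q_b'$. ∎

## 3. Local theory and the adapted norm

By (2), causal curves satisfy $|dx/d\tau-\xi|\le1$. So beyond the horizons, future causal curves move strictly outwards, and no boundary conditions are needed on $\partial\Sigma$.

Fix a slightly smaller shell $\Sigma'\Subset\Sigma^\circ$ with both horizons in its interior. Choose it so that past causal curves from $\{t\}\times\Sigma$ lie over $\Sigma'$ at all times $\le t-1$, for all metrics close to $g_*$. Let $K=[1,2]\times\Sigma'$. Fix $\chi(t,r)\in C_c^\infty((0,3)\times\Sigma^\circ)$ equal to $1$ near $K$.

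Let $\bar g$ be a smooth Einstein metric near $g_*$; it will range over a finite-dimensional family. For $h=g-\bar g$, the reduced Einstein equation $\mathrm{Ric}(g)-\Lambda g=\frac12\mathcal L_{\Upsilon(g,\bar g)}g$ has the form
$$g^{jl}\bar\nabla_j\bar\nabla_lh+\mathcal R_{\bar g}h=\mathcal Q(h,\bar\nabla h). \tag{5}$$
Here $\mathcal R_{\bar g}$ has order zero, and $\mathcal Q$ is smooth and vanishes to second order. If the constraints and $\Upsilon=0$ hold initially, then $\Upsilon\equiv0$ and $g$ is Einstein [CB].

Write $\mathbf h(t)=(h,\partial_th)(t)$, and let $\|\cdot\|_s$ be the norm of $\mathcal H^s=H^s(\Sigma)\times H^{s-1}(\Sigma)$. Let $S_{\bar g}(t)$ be the evolution of the linearization of (5). We abbreviate $S_b=S_{g_b}$ and $S=S_{g_*}$.

The standard energy method [T, Ch. 5] gives the following. If $\mathbf h(0)\in\mathcal H^5$ and $\|\mathbf h(0)\|_4$ is small depending on $T$, then (5) has a unique $\mathcal H^5$ solution on $[0,T]$. Solutions depend continuously on the data and on $\bar g$, and they continue as long as $\|\mathbf h\|_4$ stays small. For $t\le T$, $T\ge2$ and $1\le s\le5$,
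$$\sum_{j\le s}\|\partial_t^jh(t)\|_{H^{s-j}}\le C_T\|\mathbf h(0)\|_s,\qquad \|\mathbf h(T)\|_s\le C\|h\|_{H^s([T-2,T-1]\times\Sigma')}. \tag{6}$$
The second bound is the energy estimate in a domain of dependence, averaged over the initial time. Both bounds also hold for linear solutions with data in $\mathcal H^s$.

Since $H^2(\Sigma)$ is an algebra, the nonlinear terms of (5) are bounded in $H^2$ by
$$C(\|\mathbf h\|_2\|\mathbf h\|_4+\|\mathbf h\|_3^2)\le C\|\mathbf h\|_2\|\mathbf h\|_4 .$$
Duhamel's formula therefore gives
$$\|\mathbf h(t)-S_{\bar g}(t)\mathbf h(0)\|_3\le C_T\|\mathbf h(0)\|_2\|\mathbf h(0)\|_4. \tag{7}$$
For $2\le s\le5$ it also gives
$$\|(S_{\bar g}(t)-S(t))\mathbf u\|_{s-1}\le C_T\|\bar g-g_*\|_{C^{10}}\|\mathbf u\|_s. \tag{8}$$

Let $P_b$ be $r^2$ times the linear part of (5) for $\bar g=g_b$. Its principal symbol is $-p_b$. Define
$$Y_b=\nabla_Y+i\,\mathrm{Op}(y_b-y)$$
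on $\mathbb R\times\Sigma^\circ$. We use a stationary, properly supported quantization with kernel close to the diagonal, so that $\chi Y_bu$ involves only $0<t<3$. If $P_bu=0$ and $v=Y_bu$, then Lemma 3 and the symbol calculus give
$$(P_b-2\nu\nabla_N-Q_b)\,v=B_bu. \tag{9}$$
Here $Q_b,B_b\in\Psi^1$ depend continuously on $b$, $Q_{b_*}=0$, and $B_{b_*}$ is a stationary differential operator.

For $\mathbf u\in\mathcal H^2$, let $u$ solve $P_bu=0$ with data $\mathbf u$, and define the *adapted norm*
$$\|\mathbf u\|_{(b)}^2=\|\mathbf u\|_2^2+\|\chi Y_bu\|_{H^2}^2\in[0,\infty].$$
It satisfies $\|\mathbf u\|_2\le\|\mathbf u\|_{(b)}\le C\|\mathbf u\|_3$. By weak lower semicontinuity,
$$\|\mathbf u\|_{(b_*)}\le\liminf\|\mathbf u_n\|_{(b_n)}\quad\text{if } b_n\to b_*\text{ and }\mathbf u_n\to\mathbf u\text{ in }\mathcal H^1. \tag{10}$$

## 4. High frequencies

We first prove a geometric optics lemma. Consider
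$$P=r^2g_*^{jl}\nabla_j\nabla_l+\mathcal A^j\nabla_j$$
acting on one or two copies of the symmetric 2-tensors, with $\mathcal A$ smooth and stationary. A *polarized ray* is a ray $\zeta(t)$ together with a fibre vector $z(t)$ satisfying
$$\nabla_{H_p}z+\mathcal A^j\zeta_jz=0 .$$

Fix $s\in\{2,5\}$ and $T\ge6$. For a unit pair $(\zeta,z)$ over $K$ with $\zeta$ null, define the gain
$$\mathcal G_T(\zeta,z)=\sup|\zeta(t)|^{2s-1}|z(t)|^2 .$$
The supremum is over those $t\in[T-3,T+3]$ at which the polarized ray from $(\zeta,z)$ is still in $\mathcal M$. It is $0$ if there are none.

Let $\chi_T=\chi(t-T,r)+\chi(t-T+3,r)$. Let $J$ be the union of $K$ and the closure of the causal past of $\operatorname{supp}\chi_T$ in $\{t\ge1\}$. This is a compact subset of $\mathcal M^\circ$, and $J\cap\{t\le2\}=K$.

**Lemma 4.** On a neighbourhood of $J$, let $g_n\to g_*$ in $H^4$ and let $w_n\rightharpoonup0$ in $H^s$ with defect measure $m$. Let $P_n$ be $P$ with $g_*^{jl}$ replaced by $g_n^{jl}$. If $P_nw_n\to0$ in $H^{s-1}$, then $m$ is carried by null covectors, and
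$$\limsup\|\chi_Tw_n\|_{H^s}^2\le C\int_K\mathcal G_T\,dm .$$

*Proof.* Since $Pw_n\to0$ in $H^{s-2}$, we have $p=0$ $m$-almost everywhere.

Let $a$ be a Hermitian symbol of degree $2s-1$ supported near $J$. View it as the function $\langle a(\zeta)z,z\rangle$, and let $\dot a$ be its $t$-derivative along polarized rays. We claim that
$$\int (H_pt)\,\dot a\,dm=0. \tag{11}$$

By a partition of unity, we may work in a unitary frame and in a chart where $r^{-2}d\mathrm{vol}_{g_*}$ is Lebesgue measure. There
$$P=\partial_j\,r^2g_*^{jl}\partial_l+\mathcal B^j\partial_j+(\text{order }0),$$
and polarizations obey $H_pz=-\mathcal Bz$ with $\mathcal B=\mathcal B^j\zeta_j$. Quantize $a$ as
$$A=\sum_{|\beta|=s-1}(\partial^\beta)^*A_1\partial^\beta,$$
where $A_1=A_1^*\in\Psi^1$ is compactly supported. The operator $B=i(AP-P^*A)\in\Psi^{2s}$ has principal symbol
$$H_pa-a\mathcal B-\mathcal B^*a=(H_pt)\,\dot a .$$
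For smooth $w$ we have $\langle Bw,w\rangle=2\operatorname{Im}\langle Aw,Pw\rangle$.

Let $G=r^2(g_n^{-1}-g_*^{-1})$. Since $H^3(\mathbb R^4)\subset L^\infty$ is an algebra, Leibniz's rule gives
$$\partial^\beta(P_n-P)w=\partial_j(G^{jl}\partial_l\partial^\beta w)+O_{L^2}(\|G\|_{H^4}\|w\|_{H^s}).$$
By (T3), the commutator $[A_1,\partial_jG^{jl}\partial_l]:H^1\to H^{-1}$ has norm $O(\|G\|_{C^1})$. Hence
$$\big|\langle Bw,w\rangle-2\operatorname{Im}\langle Aw,P_nw\rangle\big|\le C_a\|G\|_{H^4}\|w\|_{H^s}^2 .$$
By Friedrichs' mollifier lemma, applied to $\partial^\beta w$, this extends to all $w\in H^s$ with $P_nw\in H^{s-1}$. Taking $w=w_n$ and letting $n\to\infty$ proves (11).

The sign of $H_pt$ is locally constant on the null cone, so (11) also holds with $|H_pt|$ in place of $H_pt$. Put
$$F=\chi_T^2|\zeta|^{2s}|z|^2/|H_pt|,$$
and let $I=\int F\,dt$ along the future polarized ray. Choose $\psi(t)$ increasing from $0$ to $1$ on $[1,2]$. Then $a=\psi I$ is supported over $J$; extend it smoothly off the null cone. Since $\dot a=\psi'I-F$, we get
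$$\int\chi_T^2\,dm=\int|H_pt|\,\psi'I\,dm\le C\int_K\mathcal G_T\,dm .$$
Finally, $\limsup\|\chi_Tw_n\|_{H^s}^2\le C\int\chi_T^2\,dm$ by (T2). ∎

**Proposition 5.** There are $T_0\ge6$ and $C_0\ge1$ such that the following holds for each $T\ge T_0$, with suitable $C_T,\delta_T>0$, whenever $|b-b_*|\le\delta_T$.

**(a)** If $h$ solves (5) with $\bar g=g_b$ and $\|\mathbf h(0)\|_4\le\delta_T$, then
$$\|\mathbf h(T)\|_5\le C_0T^4\|\mathbf h(0)\|_5+C_T\|\mathbf h(0)\|_1 .$$

**(b)** $\quad\|S_b(T)\mathbf u\|_{(b)}\le\frac12\|\mathbf u\|_{(b)}+C_T\|\mathbf u\|_1$.

*Proof of (a).* If (a) fails for a given $T$, there are $b_n\to b_*$ and solutions $h_n$ with $\|\mathbf h_n(0)\|_4\to0$ such that $w_n=h_n/\|\mathbf h_n(0)\|_5$ satisfies
$$\|\mathbf w_n(T)\|_5>C_0T^4+n\|\mathbf w_n(0)\|_1 .$$
The left side is bounded by (6), so $\|\mathbf w_n(0)\|_1\to0$. Thus on $[0,T+3]\times\Sigma$ we have $w_n\rightharpoonup0$ in $H^5$, and $g_n=g_{b_n}+h_n\to g_*$ in $H^4$.

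Moser's inequality gives $\|\mathcal Q\|_{H^4}\le C_T\|h_n\|_{C^1}\|h_n\|_{H^5}$. So (5) yields $g_n^{jl}\nabla_j\nabla_lw_n\to0$ in $H^4$.

Pass to a subsequence and apply Lemma 4 with $s=5$ and $\mathcal A=0$. By Lemma 2,
$$\mathcal G_T\le CT^8\sup\omega^{9}\omega^{-4}\le CT^8 .$$
The mass of $m$ over $K$ is at most $C$, by (6) on $[0,3]$. The second bound in (6) now gives $\limsup\|\mathbf w_n(T)\|_5\le CT^4$. This is a contradiction if $C_0>C$.

*Proof of (b).* Let $\|\mathbf u\|_{(b)}=1$ and $w=(u,v)$, where $v=Y_bu$. Every ray over $J$ meets $K$. So (9) and (T1) bound $w$ in $H^2$ near $J$ by $C_T$, uniformly for $b$ near $b_*$. Near $K$ the bound is $C$, by definition of the norm. By stationarity and (6),
$$\|S_b(T)\mathbf u\|_{(b)}\le C\|\chi_Tw\|_{H^2}. \tag{12}$$

If (b) fails for a given $T$, we therefore obtain $b_n\to b_*$ and data $\mathbf u_n$ with
$$\|\mathbf u_n\|_{(b_n)}=1,\qquad \|\mathbf u_n\|_1\to0,\qquad \|S_{b_n}(T)\mathbf u_n\|_{(b_n)}>\tfrac12 .$$
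Then $w_n\rightharpoonup0$ in $H^2$ near $J$. By (9), Lemma 4 applies to a subsequence, with $s=2$. The polarization $z=(z_1,z_2)$ obeys a triangular law along rays:
$$\frac{\nabla z_1}{d\tau}=0,\qquad \frac{\nabla z_2}{d\tau}=-\nu z_2+O(|z_1|).$$

*Off $\Gamma$.* Since $\nabla_Yu_n=v_n-(Y_{b_n}-\nabla_Y)u_n\to0$ in $H^1$, we have $yz_1=0$ $m$-almost everywhere. So off $\Gamma$ we may assume $z_1=0$. Then $z_2(t)$ is $D$ times a parallel tensor, and Lemma 2 gives
$$\mathcal G_T\le CT^8\sup\omega^3\omega^{-4}D^2\le CT^8\sup D\le CT^8e^{-\kappa T}.$$

*On $\Gamma$.* Here $\omega=1$. For $t\le T+3$, Lemma 2 and variation of constants give
$$|z_1(t)|\le CT^4|z_1|,\qquad |z_2(t)|\le CT^4D|z_2|+CT^9|z_1| .$$
Moreover the ray leaves $\mathcal M$ before time $T-3$ unless it starts in $\{|\xi|\le Ce^{-\kappa T}\}$.

Combining the two cases,
$$\int_K\mathcal G_T\,dm\le CT^{18}\Big(e^{-\kappa T}+\int_{K\cap\{|\xi|\le Ce^{-\kappa T}\}}|z_1|^2\,dm\Big). \tag{13}$$

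*Thin shells carry little mass.* Let $f_n=\chi'Lu_n$, where $L$ is a product of at most two covariant derivatives along smooth vector fields. Here $\chi'$ is a cutoff equal to $1$ near $K$ and supported where $\chi=1$. Since $[Y_b,\chi'L]\in\Psi^2$, both $f_n$ and $Y_{b_n}f_n$ are bounded in $L^2$ by $C$. So is $Y_{b_n}^*f_n$, because $Y_b+Y_b^*\in\Psi^0$.

For $\delta>0$ let $\beta=\delta\arctan(\xi/\delta)$. Then
$$|\langle[Y_{b_n},\beta]f_n,f_n\rangle|=|\langle\beta f_n,Y_{b_n}^*f_n\rangle-\langle\beta Y_{b_n}f_n,f_n\rangle|\le C\delta .$$
As $n\to\infty$, $[Y_{b_n},\beta]$ converges in $\Psi^0$ to $Y\beta=\nu/(1+\xi^2/\delta^2)$. This function is positive, and it is at least $\nu/2$ where $|\xi|\le\delta$. Summing over finitely many $L$ gives
$$\int_{K\cap\{|\xi|\le\delta\}}|z_1|^2\,dm\le C\delta .$$

Now (12), (13) and Lemma 4 yield $\frac14\le CT^{18}e^{-\kappa T}$. This is false for $T\ge T_0$ if $T_0$ is large. ∎

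## 5. The non-decaying modes

Let $\Upsilon'u=\operatorname{div}u-\frac12d\operatorname{tr}u$ be the linearized gauge expression at $g_*$. If $P_{b_*}u=0$, then $\Upsilon'u$ solves a homogeneous wave equation, by the Bianchi identity. Identify data with the solutions they generate, and consider the Hilbert space
$$X=\{\mathbf u:\ \|\mathbf u\|_{(b_*)}<\infty,\ \Upsilon'u\equiv0\}.$$

By Proposition 5(b), $S(t)$ is bounded on $X$ for $t\ge T_0$. The inclusion $X\subset\mathcal H^1$ is compact, so its norm is arbitrarily small on a suitable subspace of finite codimension. Proposition 5(b) then shows that $S(T_0)$ is the sum of a finite-rank operator and an operator of norm at most $2/3$.

By Fredholm theory there is an invariant splitting $X=E\oplus X_0$. Here $E$ is the finite-dimensional spectral subspace for the eigenvalues of modulus at least $1$, and for some $q\in(\frac12,1)$,
$$\|S(jT_0)\|_{X_0\to X_0}\le Cq^j. \tag{14}$$

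Rotations and the operators $S(t)$, $t\ge T_0$, commute with $S(T_0)$, so they preserve $E$. Since $E=S(T_0)E$, every $S(t)$ with $t\ge0$ preserves $E$. Thus $S(t)|_E=e^{tZ}$ with $\operatorname{Re}\operatorname{spec}Z\ge0$. With $d=\dim E$ and any fixed norm on $E$,
$$|e^{-tZ}|\le C(1+t)^d\qquad(t\ge0). \tag{15}$$

**Lemma 6.** Every $u\in E$ is smooth and has the form $g'(b')+\mathcal L_Vg_*$ with $V$ smooth.

*Proof.* Let $\vec u$ be the column formed by a basis of $E$. Its Lie derivatives along $\partial_t$ and along rotations are constant matrices times $\vec u$; we write $\partial_t\vec u=Z\vec u$. So $\vec u$ is determined by its restriction to a radial line, where the equation becomes an ODE with smooth coefficients:
$$\mu\vec u''+A_1\vec u'+A_0\vec u=0 .$$
We only need to prove smoothness at $r_\pm$. There $\vec u\in H^3\subset C^2$ as a function of $r$, because $\chi\nabla_Y\vec u\in H^2$.

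At $r_\pm$ we have $\operatorname{grad}r=\operatorname{sgn}(\mu')\,\partial_t$ and $\Box r=\mu'$. Hence
$$A_1=\mu'+2\operatorname{sgn}(\mu')(Z+\mathsf B),\qquad \mathsf B=\nabla_{\partial_t}-\mathcal L_{\partial_t}.$$
The infinitesimal boost $\mathsf B$ has eigenvalues $j|\mu'|/2$, $|j|\le2$, on 2-tensors, and it commutes with $Z$. So $\operatorname{Re}\operatorname{spec}(A_1/\mu')\ge-1$ at $r_\pm$.

Put $\varrho=r-r_\pm$ and multiply the ODE by $\varrho/\mu$. One differentiation shows that $\varrho\vec u'''$ is a smooth linear combination of $\vec u,\vec u',\vec u''$. A second shows that $f=\vec u'''\in L^2$ satisfies
$$\varrho f'+Lf=F,\qquad L=2+(A_1/\mu')(r_\pm),$$
where $F$ is another such combination. Since $\operatorname{Re}\operatorname{spec}L\ge1$, no nonzero homogeneous solution is in $L^2$ on either side of $\varrho=0$. Therefore
$$f(\varrho)=\int_0^1\sigma^{L-1}F(\sigma\varrho)\,d\sigma .$$
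So $\vec u\in C^j$ implies $\vec u\in C^{j+1}$ for every $j\ge2$, and $\vec u$ is smooth.

Since $\Upsilon'u=0$, each $u\in E$ solves the linearized Einstein equation. After complexifying, we may assume $(\partial_t-\sigma)^nu=0$ with $\operatorname{Re}\sigma\ge0$. If $\sigma=0$ or $n=1$, mode stability applies.

Otherwise, induction on $n$ gives $(\partial_t-\sigma)u=\mathcal L_Wg_*$. Solve the ODE $(\partial_t-\sigma)V=W$. Then $u-\mathcal L_Vg_*$ is a linearized solution annihilated by $\partial_t-\sigma$, so it is pure gauge by mode stability. Finally take real parts. ∎

## 6. A three-step lemma

Fix a bounded projection $\Pi:\mathcal H^1\to E$. For a large integer $m$, put $T=mT_0$ and $\eta=q^{m/2}$. Note that $\eta$ is exponentially small in $T$.

**Lemma 7.** For every sufficiently large $m$ there is $\delta>0$ with the following property. Let $h$ solve (5) with $\bar g=g_b$ and $\Upsilon(g_b+h,g_b)=0$. Assume $|b-b_*|\le\delta$ and $\|\mathbf h(0)\|_4\le\delta$, and put $x_j=\|\mathbf h(jT)\|_{(b)}$. If $x_1>\eta x_0$, then
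$$x_2>\eta x_1\qquad\text{and}\qquad\Pi\mathbf h(T)\ne0 .$$

*Proof.* Suppose no $\delta$ works for a given $m$. Take counterexamples with $b_n\to b_*$ and $\|\mathbf h_n(0)\|_4\to0$, all violating the same conclusion. Divide $h_n$ by its value of $x_1$ and call the result $w_n$. Then $\|\mathbf w_n(0)\|_{(b_n)}\le1/\eta$, and by (7),
$$\mathbf w_n(t)=S_{b_n}(t)\mathbf w_n(0)+o(1)\quad\text{in }\mathcal H^3,\quad 0\le t\le2T .$$

By compactness and (8), a subsequence satisfies $\mathbf w_n(t)\to S(t)\mathbf u$ in $\mathcal H^1$, uniformly on $[0,2T]$. The gauge condition passes to the limit and gives $\Upsilon'u=0$ on this slab, hence for all $t\ge0$. By (10), $\mathbf u\in X$ and $\|\mathbf u\|_{(b_*)}\le1/\eta$.

Split $\mathbf u=\vartheta+\mathbf u_0\in E\oplus X_0$. By (14),
$$\|S(jT_0)\mathbf u_0\|_{(b_*)}\le Cq^j/\eta,$$
which is at most $C\eta$ for $j\ge m$.

- If $x_2\le\eta x_1$ along the sequence, then (10) gives $\|S(2T)\mathbf u\|_{(b_*)}\le\eta$, so $|S(2T)\vartheta|\le C\eta$.
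- If $\Pi\mathbf h_n(T)=0$, then $S(T)\vartheta=-\Pi S(T)\mathbf u_0$, so $|S(T)\vartheta|\le C\eta$.

In either case (15) gives
$$\|S(jT_0)\mathbf u\|_1\le C(q^j/\eta+T^d\eta)\qquad(0\le j\le m).$$

Now iterate Proposition 5(b) $m$ times with step $T_0$, and let $n\to\infty$. Since $q>\frac12$,
$$1=\lim\|S_{b_n}(T)\mathbf w_n(0)\|_{(b_n)}\le\frac{2^{-m}}\eta+C\sum_{j<m}2^{j-m}\Big(\frac{q^j}\eta+T^d\eta\Big)\le CT^d\eta .$$
The constant is independent of $m$, so this is false for large $m$. ∎

## 7. Proof of Theorem 1

Fix $m$ so large that Lemma 7 holds, that $\eta\,(C_0T^4)^2<1$, and that $T^d\eta$ is small enough for Step 2 below. Define $\alpha>0$ by
$$e^{-3\alpha T}=\eta\,(C_0T^4)^2 .$$
Choose $\delta$ small enough for Lemma 7, Proposition 5(a) and local existence on $[0,2T+1]$. Then choose $\delta_1\ll\delta$, and finally $\varepsilon_*\ll\delta_1$.

### Step 1. A finite-dimensional family of gauges

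By Lemma 6 there is a linear map $\vartheta\mapsto(b'_\vartheta,V_\vartheta)$ on $E$ such that the linear solution with data $\vartheta$ is
$$u_\vartheta=-g'(b'_\vartheta)-\mathcal L_{V_\vartheta}g_*\quad\text{near }t=0 .$$
After extending and cutting off, we may assume that $V_\vartheta$ has compact support in $\{|t|<1\}$. Let $\Theta=\{V_\vartheta:\vartheta\in E\}$. For $|\vartheta|\le\delta_1$ put
$$b=b^0+b'_\vartheta,\qquad \phi=e^{V_\vartheta},\qquad \bar g_\vartheta=\phi^*g_b .$$
This background is Einstein, and it equals $g_b$ for $t\ge1$. Near $t=0$, Taylor's formula and $\Upsilon'u_\vartheta=0$ give, in every $C^j$ norm,
$$g_{b^0}-\bar g_\vartheta=u_\vartheta+O(\delta_1|\vartheta|),\qquad \Upsilon(g_{b^0},\bar g_\vartheta)=O(\delta_1|\vartheta|).$$

Define Cauchy data for $g$ in the usual way. Let $g|_{t=0}$ induce $\gamma$ and have the lapse and shift of $g_{b^0}$. Then $k$ determines the spatial components of $\partial_tg$. The condition $\Upsilon(g,\bar g_\vartheta)=0$ is an invertible linear system for the other four components. These data differ from those of $g_{b^0}$ by $O(\varepsilon+\delta_1|\vartheta|)$ in $\mathcal H^5$.

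Let $h_\vartheta=g-\bar g_\vartheta$ be the resulting solution of (5). As long as it exists, $g$ is Einstein, has data $(\gamma,k)$, and satisfies $\Upsilon(g,\bar g_\vartheta)=0$. By construction,
$$\|\mathbf h_\vartheta(0)-\vartheta\|_5\le C(\varepsilon+\delta_1|\vartheta|).$$
By (6)–(8), for $t\le2T+1$,
$$\|\mathbf h_\vartheta(t)-S(t)\vartheta\|_3\le C_T(\varepsilon+\delta_1|\vartheta|),\qquad \|\mathbf h_\vartheta(t)\|_5\le C_T(\varepsilon+|\vartheta|). \tag{16}$$

### Step 2. An a priori estimate

*Suppose that $h=h_\vartheta$ exists on $[0,t_*]$ with $\|\mathbf h\|_4\le\delta$, and that $\Pi\mathbf h(t_*)=0$. Then*
$$|\vartheta|\le C_T\varepsilon,\qquad \|\mathbf h(t)\|_4\le C_T\,\varepsilon\, e^{-\alpha t}\quad(0\le t\le t_*), \tag{17}$$
*with $C_T$ independent of $t_*$.*

If $t_*<T+1$, apply $\Pi$ to the first bound of (16) at time $t_*$. With (15) this gives $|\vartheta|\le C_T(\varepsilon+\delta_1|\vartheta|)$. Since $\delta_1$ is small, $|\vartheta|\le C_T\varepsilon$. The second bound of (16) then gives (17).

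Otherwise write $t_*=t_0+n_*T$ with $1\le t_0<T+1$ and $n_*\ge1$. Put $t_n=t_0+nT$ and $x_n=\|\mathbf h(t_n)\|_{(b)}$. If $x_{n+1}>\eta x_n$ for some $n<n_*$, then Lemma 7 propagates this inequality to the last step and gives $\Pi\mathbf h(t_*)\ne0$. Hence
$$x_{n+1}\le\eta x_n\qquad(0\le n<n_*). \tag{18}$$

Let $\vartheta_1=S(t_1)\vartheta$. The case $n=0$ of (18), with (15) and (16), gives
$$|\vartheta_1|\le CT^d\eta\,|\vartheta_1|+C_T(\varepsilon+\delta_1|\vartheta|).$$
We chose $m$ so that $CT^d\eta\le\frac12$. Since $|\vartheta|\le C_T|\vartheta_1|$ and $\delta_1$ is small, we obtain $|\vartheta|\le C_T\varepsilon$.

By (16) and (18), $x_n\le C_T\,\varepsilon\,\eta^n$. Proposition 5(a) gives
$$\|\mathbf h(t_{n+1})\|_5\le C_0T^4\|\mathbf h(t_n)\|_5+C_Tx_n,$$
so $\|\mathbf h(t_n)\|_5\le C_T\,\varepsilon\,(C_0T^4)^n$. By interpolation,
$$\|\mathbf h(t_n)\|_4\le C\,x_n^{1/3}\,\|\mathbf h(t_n)\|_5^{2/3}\le C_T\,\varepsilon\, e^{-\alpha nT}.$$
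The remaining times are covered by (6) and (16). This proves (17).

### Step 3. Brouwer degree

Let $\mathcal O\subset E\times[0,\infty)$ be the set of pairs $(\vartheta,t)$ such that $|\vartheta|<\delta_1$ and $h_\vartheta$ exists on $[0,t]$ with $\|\mathbf h_\vartheta\|_4<\delta$. This set is relatively open, and
$$\mathcal F(\vartheta,t)=\Pi\mathbf h_\vartheta(t)\in E$$
is continuous on it.

Since $\varepsilon_*$ is small, (17) shows that every zero $(\vartheta,t)$ of $\mathcal F$ satisfies $|\vartheta|\le\delta_1/2$ and $\sup_{[0,t]}\|\mathbf h_\vartheta\|_4\le\delta/2$. By continuous dependence and the continuation criterion, limits of zeros lie in $\mathcal O$. So the zero set is compact over each bounded time interval. By homotopy invariance, the degree of $\mathcal F(\cdot,t)$ on the slice $\mathcal O_t$ does not depend on $t$.

At $t=0$ the slice is the whole ball $\{|\vartheta|<\delta_1\}$. On its boundary, (16) gives $|\mathcal F(\vartheta,0)-\vartheta|<|\vartheta|$. So the degree is $1$.

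Hence for every integer $n$ there is $\vartheta_n$ with $\mathcal F(\vartheta_n,n)=0$, and (17) holds for $h_{\vartheta_n}$ on $[0,n]$. Let $\vartheta$ be a limit point of this sequence. By continuous dependence and continuation, $h_\vartheta$ exists for all $t\ge0$ and satisfies (17).

Take the corresponding $b$ and $\phi$, and set $h=\phi_*h_\vartheta$. Then
$$g=\bar g_\vartheta+h_\vartheta=\phi^*(g_b+h)$$
is Einstein and has data $(\gamma,k)$. Diffeomorphism covariance of $\Upsilon$ gives $\Upsilon(g_b+h,g_b)=0$. Conclusion 3 follows from (17), and the pointwise bounds follow by Sobolev embedding. ∎
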